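\documentclass{article}

\usepackage{a4,amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Cells}{\mathcal{Q}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ISP}[1]{\mathbb{ISP}(#1)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Nilpotence obstructs finite axiomatizability\\ and standardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the finite basis problem for the quasi-identities of finite nilpotent
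algebras of finite type in congruence modular varieties: a finite basis exists
exactly when the algebra is abelian. The same condition decides whether the
algebra generates a standard topological quasi-variety.

More generally, a finite algebra has neither property if one of its subalgebras
has a Taylor term and a non-abelian nilpotent congruence. This extends
non-finite basis theorems of Ol'shanskii for groups, Belkin for rings and Ursu
for finite Moufang loops. The proof combines an idea of Bentz and Mayr from
duality theory with codes in the rank metric.

We also solve the standardness problem for groups: a finite group is standard
if and only if its Sylow subgroups are abelian.
\vskip 2mm

\noindent\emph{$2020$ Mathematics Subject Classification\/}.
08C15, 08B10, 08C20, 20E18.
\end{abstract}

\section{Introduction} \label{sec:intro}

The quasi-identities of a finite algebra $\A$ define the class $\ISP{\A}$ of
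all algebras that embed into a power of $\A$. If finitely many of them suffice,
then $\A$ is \emph{finitely q-based}. If they also describe the closed
subalgebras of powers of $\A$ among the Boolean topological algebras, then $\A$
is \emph{standard}. Here Boolean means compact, Hausdorff and totally
disconnected. Equivalently, $\A$ is standard if the continuous homomorphisms to
the discrete algebra $\A$ separate the points of every Boolean topological
algebra that lies in $\ISP{\A}$ as an abstract algebra.

Which finite algebras are finitely q-based? Ol'shanskii~\cite{Ol} answered this
for groups in 1974: they are those whose nilpotent subgroups are abelian.
Belkin~\cite{Be} obtained the corresponding answer for rings. Both criteria can
be phrased in commutator theory, but to our knowledge it has remained open
whether they extend even to the nilpotent algebras in congruence modular
varieties. The \emph{standardness problem} of Clark, Davey, Haviar, Pitkethly
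and Talukder~\cite{CDHPT} asks which finite structures are standard. By Clark,
Davey, Freese and Jackson~\cite{CDFJ}, a finite group is standard if its
quasi-variety is a variety. We know of no earlier example of a finite group
that is not standard.

More is known in the absence of abelian congruences. Pigozzi~\cite{Pi} showed
that finitely generated, relatively congruence distributive quasi-varieties of
finite type are finitely based. By Mar\'oti and McKenzie~\cite{MM}, every
finite algebra of finite type in a congruence meet-semidistributive variety
lies in some finitely based, finitely generated quasi-variety. At the nilpotent
end the behavior is quite different, and we determine it completely.

\begin{thm} \label{th:main}
For a finite nilpotent algebra $\A$ of finite type in a congruence modular
variety the following are equivalent:
\begin{enumerate}
\item $\A$ is abelian;
\item $\A$ is finitely q-based;
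\item $\A$ is standard.
\end{enumerate}
If they fail, then no finite algebra that contains $\A$ as a subalgebra is
finitely q-based or standard.
\end{thm}

In particular we recover that the following are not finitely q-based:
\begin{enumerate}
\item finite groups with a non-abelian Sylow subgroup~\cite{Ol};
\item finite rings with a nilpotent subring whose multiplication is not
zero~\cite{Be};
\item finite Moufang loops with a nilpotent subloop that is not an abelian
group~\cite{Ur}.
\end{enumerate}
The theorem shows that neither associativity in~(2) nor the Moufang law in~(3)
is needed, and that none of these algebras is standard. It applies to
nilpotent loops that are not direct products of loops of prime power order.
Jackson and Volkov~\cite{JV} proved a related theorem for nilpotent semigroups,
which our results do not cover. We have not seen the deposited manuscript
announced in~\cite{Bs}, which is indexed under ring theory.

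For groups we can go on to a full solution of the standardness problem.

\begin{thm} \label{th:groups}
A finite group is standard if and only if all its Sylow subgroups are abelian.
\end{thm}

Thus a finite group is standard if and only if it is finitely
q-based~\cite{Ol}, and if and only if it is dualizable~\cite{QS,KSz}.

Our starting point is the proof by Bentz and Mayr~\cite{BM} that a finite
nilpotent Mal'cev algebra with a non-abelian supernilpotent congruence is
inherently non-dualizable. Their argument builds on work of
Szab\'o~\cite{Sz}; see also~\cite{QS,Ja}. They choose elements of a power whose
supports overlap, and use a commutator polynomial to produce elements supported
on the overlaps. A homomorphism into a small algebra must identify many of
these, while a parity check shows that a certain ghost element is missing from
the subalgebra. Supernilpotence is what makes the parity check hold. We keep
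the overlaps and the pigeonhole argument, but \emph{impose} parity checks by
factoring out a congruence. We use many checks at once, taken from a code in
the rank metric. Then supernilpotence is not needed. For instance, the
dualizable nilpotent algebra in~\cite[Section~5]{BM} turns out not to be
standard.

Section~\ref{sec:central} isolates the configuration of congruences that we
need. In Section~\ref{sec:proof} we prove the negative half of
Theorem~\ref{th:main} in a more general form (Theorem~\ref{th:general}).
Section~\ref{sec:abelian} treats abelian algebras and completes the proof of
Theorem~\ref{th:main}. Theorem~\ref{th:groups} is proved in
Section~\ref{sec:groups}. Only there do we use a consequence of the
classification of finite simple groups. For background on commutators we refer
to~\cite{FM}.

\section{Nilpotence and central actions} \label{sec:central}

An element of $A^{2\times 2}$ is called a \emph{square}. We write $(a,b;c,d)$
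for the square with rows $(a,b)$ and $(c,d)$, and $\bar a$ for $(a,a;a,a)$. For
congruences $\alpha,\beta$ of $\A$, let $M(\alpha,\beta)$ be the subuniverse of
$\A^{2\times2}$ generated by
\begin{equation} \label{eq:gen}
(a,a;a',a') \text{ for } (a,a')\in\alpha, \qquad
(b,b';b,b') \text{ for } (b,b')\in\beta.
\end{equation}
Its members have columns in $\alpha$ and rows in $\beta$. It contains the
constant squares, so it is closed under all polynomial operations of $\A$.

Recall that $\alpha$ \emph{centralizes} $\beta$ modulo a congruence $\delta$ if
$(a,b;c,d)\in M(\alpha,\beta)$ and $a\equiv_\delta b$ imply $c\equiv_\delta d$.
The least such $\delta$ is the commutator $[\alpha,\beta]$. A congruence $\nu$
is \emph{abelian} if $[\nu,\nu]=0$. It is \emph{nilpotent} if there are
congruences
\begin{equation} \label{eq:series}
0=\gamma_0\le\gamma_1\le\dots\le\gamma_c=\nu
\end{equation}
such that $\nu$ centralizes $\gamma_{i+1}$ modulo $\gamma_i$ for all $i<c$. An
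algebra is abelian or nilpotent if its total congruence is.

It will be convenient to work with the two-term condition (see~\cite{Ki}).

\begin{de}
Congruences $\alpha$ and $\beta$ \emph{commute modulo} $\delta$ if any two
squares in $M(\alpha,\beta)$ that are congruent modulo $\delta$ in their first
three entries are also congruent modulo $\delta$ in the fourth.
\end{de}

\begin{lem} \label{le:twoterm}
If $\alpha$ and $\beta$ commute modulo $\delta$, then $\alpha$ centralizes
$\beta$ modulo $\delta$. The converse holds if $\A$ lies in a congruence
modular variety. It also holds if some polynomial $m$ of $\A$ is a Mal'cev
operation on every block of $\alpha\vee\beta\vee\delta$.
\end{lem}

\begin{proof}
For the first assertion compare $(a,b;c,d)$ with $(a,a;c,c)$.

In the modular case the converse is well known. The images of $\alpha$ and
$\beta$ in $\A/\delta$ generate congruences with trivial commutator, and these
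satisfy the two-term condition by~\cite[Theorem~4.9]{FM}; see also~\cite{Ki}.

Now assume that $m$ exists. Let $s,s'\in M(\alpha,\beta)$ be congruent modulo
$\delta$ in the first three entries, and let $d,d'$ be their fourth entries.
The square $m(s,s',\overline{d'})\in M(\alpha,\beta)$ has fourth entry $d$, and
its other entries are congruent to $d'$. So $d\equiv_\delta d'$ if $\alpha$
centralizes $\beta$ modulo $\delta$.
\end{proof}

\begin{de} \label{de:obs}
A \emph{central obstruction} in $\A$ consists of a congruence $\nu$,
congruences $\alpha,\beta,\zeta\le\nu$ and a ternary polynomial $m$ such that
\begin{enumerate}
\item[(O1)] $\alpha$ and $\beta$ commute modulo $\zeta$ but not modulo $0$;
\item[(O2)] $\nu$ and $\zeta$ commute modulo $0$;
\item[(O3)] $m(x,y,y)=x$ for $(x,y)\in\zeta$, and $m(y,y,z)=z$ for
$(y,z)\in\nu$.
\end{enumerate}
\end{de}

A finite algebra has a \emph{Taylor term} if and only if its variety satisfies
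a non-trivial idempotent Mal'cev condition. This holds in every congruence
modular variety.

\begin{lem} \label{le:source}
A finite algebra $\A$ has a central obstruction in each of these cases:
\begin{enumerate}
\item $\A$ has a Taylor term and a non-abelian nilpotent congruence;
\item $\A$ lies in a congruence modular variety and has congruences
$\alpha,\beta$ with $[\alpha,\beta]\neq0$ and
$[\alpha\vee\beta,[\alpha,\beta]]=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\nu$ be non-abelian and nilpotent. By~\cite[Theorems~7.12
and~9.6]{HM}, a finite algebra with a Taylor term has a term $m$ that is a
Mal'cev operation on the blocks of every solvable congruence, in particular on
the blocks of $\nu$. Choose a series~\eqref{eq:series} of least length. Then
$c\ge2$, and $\nu$ does not centralize $\gamma_2$ modulo $0$, since otherwise
$\gamma_1$ could be omitted. By Lemma~\ref{le:twoterm} we may take
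$\alpha:=\nu$, $\beta:=\gamma_2$ and $\zeta:=\gamma_1$.

(2) Put $\nu:=\alpha\vee\beta$ and $\zeta:=[\alpha,\beta]$.
Lemma~\ref{le:twoterm} gives (O1) and (O2). Since $\zeta$ is abelian, the
difference term of the variety~\cite[Theorem~5.5]{FM} satisfies (O3).
\end{proof}

For the rest of this section fix a central obstruction in a finite algebra
$\A$. The next lemma is the usual description of a central extension
(cf.~\cite[Chapters~5 and~7]{FM}), applied inside the blocks of $\nu$.

\begin{lem} \label{le:action}
For each block $U$ of $\nu$ there is a finite abelian group $Z_U$ with a free
action $(a,z)\mapsto a+z$ on $U$ whose orbits are the $\zeta$-blocks in $U$.
These actions have the following properties.
\begin{enumerate}
\item $m(a+z,a,b)=b+z$ for all $a,b\in U$ and $z\in Z_U$.
\item If a polynomial $f$ maps a product $U_1\times\dots\times U_r$ of
$\nu$-blocks into $U$, then there is a group homomorphism
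$f^*\colon Z_{U_1}\times\dots\times Z_{U_r}\to Z_U$ such that
\[ f(a_1+z_1,\dots,a_r+z_r)=f(a_1,\dots,a_r)+f^*(z_1,\dots,z_r) \]
for all $a_i\in U_i$ and $z_i\in Z_{U_i}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x\equiv_\zeta y\equiv_\nu w$. By (O3), $M(\nu,\zeta)$ contains
\[ m\bigl((y,x;y,x),\bar y,(y,y;w,w)\bigr)=(y,x;w,m(x,y,w)). \]
By (O2) it contains no other square with the same first three entries.
Applying a polynomial $f$ to $r$ such squares, we get
\begin{equation} \label{eq:comm}
f\bigl(m(x_1,y_1,w_1),\dots,m(x_r,y_r,w_r)\bigr)=m\bigl(f(x),f(y),f(w)\bigr)
\end{equation}
for all $x,y,w\in A^r$ with $x_i\equiv_\zeta y_i\equiv_\nu w_i$.

Let $a,b,c\in U$ and $a',a''\in a/\zeta$. We use~\eqref{eq:comm} for $f=m$ and
the triples shown on the right:
\begin{align*}
m(m(a',a,b),b,c)&=m(a',a,c), && (a',a,b),\ (a,a,b),\ (a,a,c);\\
m(a',a,m(a'',a,b))&=m(m(a',a,a''),a,b), && (a',a,a),\ (a,a,a),\ (a'',a,b);\\
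m(a',a,a'')&=m(a'',a,a'), && (a,a,a'),\ (a,a,a),\ (a'',a,a).
\end{align*}
Let $Z_U$ be the set of all maps $t_{a,a'}\colon U\to U$, $b\mapsto m(a',a,b)$,
for $a\in U$ and $a'\in a/\zeta$. The map $t_{a,a'}$ sends $a$ to $a'$ and each
$\zeta$-block into itself, and $t_{a,a}$ is the identity. The first equation
says that $t_{b,t(b)}=t$ for all $t\in Z_U$ and $b\in U$. Hence for any
$b\equiv_\zeta b'$ in $U$ exactly one member of $Z_U$ sends $b$ to $b'$. By the
other two equations, $Z_U$ is closed under composition and commutative. The
composite of $t_{a,a'}$ and $t_{a',a}$ fixes $a$, so it is the identity. Thus
$Z_U$ is an abelian group that acts as claimed and satisfies~(1).

For (2), fix $a\in U_1\times\dots\times U_r$ and define $f^*$ by
$f(a+z)=f(a)+f^*(z)$. For any $b\in U_1\times\dots\times U_r$, item~(1)
and~\eqref{eq:comm} give
\[ f(b+z)=m(f(a+z),f(a),f(b))=f(b)+f^*(z). \]
Taking $b=a+z'$ shows that $f^*$ is additive.
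\end{proof}

The following square plays the role of the commutator polynomial in~\cite{BM}.

\begin{lem} \label{le:corner}
There are $o\in A$ and an element $e\in Z_{o/\nu}$ of prime order such that
$(o,o;o,o+e)\in M(\alpha,\beta)$.
\end{lem}

\begin{proof}
By (O1) there are $s,s'\in M(\alpha,\beta)$ that agree in the first three
entries and have fourth entries $o+z$ and $o$, for some $o\in A$ and
$0\ne z\in Z_{o/\nu}$. All their entries lie in $o/\nu$. Write
$s_y:=(o,o;o,o+y)$ for $y\in Z_{o/\nu}$. By (O3) and Lemma~\ref{le:action}(1),
\[ m(s,s',\bar o)=s_z \quad\text{and}\quad m(s_y,\bar o,s_{y'})=s_{y+y'}. \]
So $\{y : s_y\in M(\alpha,\beta)\}$ is a non-trivial subgroup of the finite
group $Z_{o/\nu}$.
\end{proof}

\section{Proof of the negative half of Theorem~\ref{th:main}}
\label{sec:proof}

By Lemma~\ref{le:source}, the following result applies to every finite algebra
with a Taylor term and a non-abelian nilpotent congruence. The type may be
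infinite, and $\B$ need not have a Taylor term.

\begin{thm} \label{th:general}
Let $\A$ be a finite algebra with a central obstruction, and let $\B$ be a
finite algebra with $\A\in\ISP{\B}$.
\begin{enumerate}
\item For every $n\in\N$ there is a finite algebra $\E\notin\ISP{\B}$ in the
variety of $\A$ all of whose $n$-generated subalgebras lie in $\ISP{\A}$.
Hence the quasi-identities of $\B$ have no basis in finitely many variables.
\item $\B$ is not standard.
\end{enumerate}
\end{thm}

Both parts come from one construction, with a finite index set for~(1) and an
infinite one for~(2). The general strategy of refuting standardness by a
profinite algebra is that of Clark, Davey, Jackson and Pitkethly~\cite{CDJP}.

Fix a central obstruction in $\A$, and fix $o$ and $e$ as in
Lemma~\ref{le:corner}. Let $p$ be the order of $e$, and let $\F:=\Z/p\Z$.

For a non-empty set $I$ and $X:=I\times I$, we view $\F^X$ as a space of
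matrices. The finitely supported ones form the subspace $\F^{(X)}$, and $1_x$
is the matrix with entry $1$ at $x$ and $0$ elsewhere. The pairing
$\ip{h}{g}:=\sum_x h_xg_x$ identifies $\F^X$ with the full dual space of
$\F^{(X)}$. For a subspace $C\le\F^{(X)}$ let $C^\perp\le\F^X$ be its
annihilator. Then every $h\in\F^{(X)}$ that annihilates $C^\perp$ lies in $C$.

We need subspaces $C$ such that neither $C$ nor $C^\perp$ contains a non-zero
matrix of small rank. For finite $I$ such codes are well known~\cite{De}. A
counting argument suffices here.

\begin{lem} \label{le:code}
Let $k\ge1$.
\begin{enumerate}
\item For some finite $I$ there is $0\ne C\le\F^{(X)}$ such that all non-zero
members of $C$ and of $C^\perp$ have rank greater than $k$.
\item For $I=\N$ there is $0\ne C\le\F^{(X)}$ such that all non-zero members of
$C$ have rank greater than $k$, and all non-zero members of $C^\perp$ have
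infinite rank.
\end{enumerate}
\end{lem}

\begin{proof}
Let $n:=4k+1$ and $t:=2kn+2$. We claim that there are $n\times n$ matrices
$h_0,\dots,h_t$ over $\F$ such that
\begin{enumerate}
\item[(a)] every non-trivial linear combination of $h_0,\dots,h_t$ has rank
greater than $k$;
\item[(b)] no non-zero matrix of rank at most $k$ is orthogonal to all of
$h_1,\dots,h_t$.
\end{enumerate}
A matrix of rank at most $k$ is a product of an $n\times k$ and a $k\times n$
matrix, so there are at most $p^{2kn}$ of them. Choose the $h_i$ independently
and uniformly at random. Then (a) fails with probability at most
$p^{t+1}p^{2kn-n^2}=p^{3-n}\le1/4$, and (b) fails with probability at most
$p^{2kn-t}\le1/4$. This proves the claim. The span of $h_1,\dots,h_t$
gives~(1).

For (2), let $x_1,x_2,\dots$ be a sequence in which every element of
$\N\times\N$ occurs infinitely often. Choose pairwise disjoint sets
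$I_s\subseteq\N$ of size $4(k+s)+1$ such that $I_s$ contains no coordinate of
$x_1,\dots,x_s$. Place matrices $h^s_0,\dots,h^s_{t_s}$ that satisfy (a)
and~(b) for $k+s$ on $I_s\times I_s$, with zeros elsewhere. Let $C$ be spanned
by
\[ h_0^s+1_{x_s},\ h^s_1,\ \dots,\ h^s_{t_s} \qquad (s\ge1). \]
Consider a non-trivial linear combination of these matrices, and let $s$ be the
largest index that occurs in it. Its restriction to $I_s\times I_s$ is a
non-trivial combination of $h^s_0,\dots,h^s_{t_s}$. So its rank exceeds $k$.

Now let $g\in C^\perp$ have finite rank, and let $x\in X$. Choose $s$ such that
$x_s=x$ and $k+s$ is at least the rank of $g$. By~(b), $g$ vanishes on
$I_s\times I_s$. Hence $g_x=\ip{h^s_0+1_x}{g}=0$. Thus $g=0$.
\end{proof}

We now build an algebra $\E$ from a set $I$ and a subspace $C\le\F^{(X)}$. Let
$D$ be the set of all matrices $d\in A^X$ such that each square
\[ (d_{ij},d_{ij'};d_{i'j},d_{i'j'}) \qquad (i,i',j,j'\in I) \]
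is entrywise congruent modulo $\zeta$ to a member of $M(\alpha,\beta)$. This is
the universe of a closed subalgebra $\D$ of $\A^X$. It contains the constant
matrices, so $m$ induces a polynomial of $\D$. All entries of a matrix $d\in D$
lie in one $\nu$-block $U$, and $d+z\in D$ for all $z\in Z_U^X$.

Let $L$ be the group of finitely supported integer matrices whose reduction
modulo $p$ lies in $C$. These are our parity checks. For $\ell\in L$ and
$z\in Z_U^X$ write $\ip{\ell}{z}:=\sum_x\ell_xz_x\in Z_U$. Define
\[ \theta:=\{(d,d+z) : d\in D,\ \ip{\ell}{z}=0 \text{ for all }\ell\in L\}. \]
The homomorphisms $f^*$ from Lemma~\ref{le:action}, applied entrywise, satisfy
\begin{equation} \label{eq:linear}
\ip{\ell}{f^*(z^1,\dots,z^r)}=f^*(\ip{\ell}{z^1},\dots,\ip{\ell}{z^r}).
\end{equation}
Hence $\theta$ is a congruence of $\D$. Let $\E:=\D/\theta$.

To put a topology on $\E$, let $\ell\in L$ and let $Y\subseteq X$ be a finite
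non-empty set that contains the support of $\ell$. Relate $d,d'\in D$ if there
is $z$ with $d'_x=d_x+z_x$ for all $x\in Y$ and $\ip{\ell}{z}=0$.
By~\eqref{eq:linear} this is a congruence of $\D$. It depends only on the
entries in $Y$, so it has finitely many blocks, all of them clopen. The
intersection of these congruences is $\theta$. Therefore $\E$ is isomorphic to
the image of the compact algebra $\D$ under a continuous homomorphism into a
product of finite discrete algebras. This makes $\E$ a Boolean topological
algebra such that $\D\to\E$ is continuous. If $I$ is finite, then $\E$ is
finite and discrete.

First we show that the condition on $C^\perp$ puts small subalgebras of $\E$
into $\ISP{\A}$.

\begin{lem} \label{le:local}
Let $n\in\N$, and assume that all non-zero members of $C^\perp$ have rank
greater than $|A|^n$. Then every $n$-generated subalgebra of $\E$ embeds into a
power of~$\A$.
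\end{lem}

\begin{proof}
Let $d^1,\dots,d^n\in D$, and fix $i_0\in I$. Partition the row indices $i$
according to the tuple $(d^1_{ii_0},\dots,d^n_{ii_0})$, and the column indices
$j$ according to $(d^1_{i_0j},\dots,d^n_{i_0j})$. Each partition has at most
$|A|^n$ classes. Call the product of a row class and a column class a
\emph{cell}, and let $\Cells$ be the set of cells.

For $d\in D$, the entry $d_{ij}$ is determined modulo $\zeta$ by $d_{i_0i_0}$,
$d_{i_0j}$ and $d_{ii_0}$, because $\alpha$ and $\beta$ commute modulo $\zeta$.
So $d^1,\dots,d^n$ lie in the subuniverse
\[ D_0:=\{d\in D : d \text{ is constant modulo $\zeta$ on every cell}\}. \]
It suffices to find homomorphisms $\D_0\to\A$ whose kernels intersect in
$\theta|_{D_0}$.

Let $\sigma\colon L\to\Z^\Cells$ sum the entries of a matrix over each cell. We
claim that $\sigma$ is onto. Its image contains $p\Z^\Cells$, as $L$ contains
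all finitely supported matrices divisible by $p$. If $\sigma$ were not onto
modulo $p$, then some non-zero vector in $\F^\Cells$ would annihilate its
image. This vector would define a non-zero member of $C^\perp$ that is constant
on cells, and so has rank at most $|A|^n$. The claim follows. Consequently the
sets
\[ L_Q:=\{\ell\in L : \sigma(\ell)\text{ is the unit vector at }Q\}
   \qquad(Q\in\Cells) \]
are non-empty, and their union generates $L$.

Choose a position $x_Q$ in each cell $Q$. For $d\in D_0$ with entries in the
$\nu$-block $U$, define $z(d)\in Z_U^X$ by
\[ d_x=d_{x_Q}+z(d)_x \qquad (x\in Q\in\Cells). \]
For $Q\in\Cells$ and $\ell\in L_Q$ define
\[ \eta_\ell\colon D_0\to A,\quad d\mapsto d_{x_Q}+\ip{\ell}{z(d)}. \]
Let $f$ be an $r$-ary basic operation and $c^1,\dots,c^r\in D_0$. By
Lemma~\ref{le:action} we have $z(f(c^1,\dots,c^r))=f^*(z(c^1),\dots,z(c^r))$.
With~\eqref{eq:linear} we obtain
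\begin{align*}
\eta_\ell(f(c^1,\dots,c^r))
&=f(c^1_{x_Q},\dots,c^r_{x_Q})
  +f^*(\ip{\ell}{z(c^1)},\dots,\ip{\ell}{z(c^r)})\\
&=f(\eta_\ell(c^1),\dots,\eta_\ell(c^r)).
\end{align*}
So $\eta_\ell$ is a homomorphism.

Let $y\in Z_U^X$. For $x$ in a cell $Q'$ we have
$z(d+y)_x=z(d)_x+y_x-y_{x_{Q'}}$. The entries of $\ell$ sum to $1$ on $Q$ and
to $0$ on every other cell. Hence
\begin{equation} \label{eq:shift}
\eta_\ell(d+y)=\eta_\ell(d)+\ip{\ell}{y}.
\end{equation}
In particular $\theta|_{D_0}\subseteq\ker\eta_\ell$. Conversely, suppose that
all $\eta_\ell$ agree on $d,d'\in D_0$. Since every $L_Q$ is non-empty,
$d_{x_Q}\equiv_\zeta d'_{x_Q}$ for all $Q$. Thus $d'=d+y$ for some $y$.
By~\eqref{eq:shift}, $\ip{\ell}{y}=0$ for all $\ell$ in a generating set of
$L$. So $d\equiv_\theta d'$.
\end{proof}

Next we show that the condition on $C$ produces a ghost: an element that is
different from the constant $o$ in $\E$, although no continuous homomorphism to
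$\B$ detects the difference.

\begin{lem} \label{le:ghost}
Assume that $C\ne0$ and that all non-zero members of $C$ have rank greater than
$|B|^{|A|^2}$. Then $\E$ has two distinct elements that are identified by every
continuous homomorphism $\E\to\B$.
\end{lem}

\begin{proof}
For $g\in\F^X$ let $v_g\in D$ be the matrix with entries $o+g_xe$. Since $e$
has order $p$, Lemma~\ref{le:action}(1) and the definition of $\theta$ give
\begin{equation} \label{eq:v}
m(v_g,v_0,v_{g'})=v_{g+g'}, \qquad\qquad
v_g\equiv_\theta v_0 \iff g\in C^\perp.
\end{equation}
As $C^\perp\ne\F^X$, it suffices to prove that $\varphi(v_g)=\varphi(v_0)$ for
all $g\in\F^X$ and all continuous homomorphisms $\varphi\colon\D\to\B$ with
$\theta\subseteq\ker\varphi$.

By~\eqref{eq:v}, the relation $\varphi(v_g)=\varphi(v_{g'})$ on $\F^X$ is
compatible with addition. So it is congruence modulo a subspace
$W\supseteq C^\perp$. Suppose that $W\neq\F^X$. By continuity, $W$ contains all
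matrices that vanish on a certain finite set of positions. Hence some non-zero
$h\in\F^{(X)}$ annihilates $W$. Then $h$ annihilates $C^\perp$, so $h\in C$. We
will show that $h$ has at most $|B|^{|A|^2}$ distinct rows, contrary to the
assumption on its rank.

For $i,j\in I$ let $\iota_{ij}\colon\A^{2\times2}\to\A^X$ be the homomorphism
that sends $(a,b;c,d)$ to the matrix with $d$ at $(i,j)$, with $c$ in the rest
of row $i$, with $b$ in the rest of column $j$, and with $a$ elsewhere.
Consider the generators~\eqref{eq:gen} of $M(\alpha,\beta)$. The matrix
$\iota_{ij}(a,a;a',a')$ does not depend on $j$, and $\iota_{ij}(b,b';b,b')$
does not depend on $i$. Both lie in $D$. So $\iota_{ij}$ maps
$M(\alpha,\beta)$ into $D$.

Color each $i\in I$ by the function
\[ \alpha\to B,\quad (a,a')\mapsto\varphi(\iota_{ij}(a,a;a',a')). \]
There are at most $|B|^{|A|^2}$ colors. Let $i,i'$ have the same color, and let
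$j\in I$. Then $\varphi\iota_{ij}$ and $\varphi\iota_{i'j}$ agree on the
generators of $M(\alpha,\beta)$, and therefore on $(o,o;o,o+e)$. This says that
$1_{(i,j)}-1_{(i',j)}\in W$, which gives $h_{ij}=h_{i'j}$. So the rows $i$ and
$i'$ of $h$ are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
(1) Choose $C$ by Lemma~\ref{le:code}(1) for $k:=\max(|A|^n,|B|^{|A|^2})$. Then
$\E$ is a finite member of the variety of $\A$. By Lemma~\ref{le:local} its
$n$-generated subalgebras lie in $\ISP{\A}\subseteq\ISP{\B}$. So $\E$ satisfies
every quasi-identity of $\B$ in at most $n$ variables. By
Lemma~\ref{le:ghost}, $\E\notin\ISP{\B}$.

(2) Choose $C$ by Lemma~\ref{le:code}(2) for $k:=|B|^{|A|^2}$. Now
Lemma~\ref{le:local} applies for every $n$. So the Boolean topological algebra
$\E$ satisfies all quasi-identities of $\B$, that is, $\E\in\ISP{\B}$. By
Lemma~\ref{le:ghost} the continuous homomorphisms to $\B$ do not separate its
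points.
\end{proof}

\section{Abelian algebras} \label{sec:abelian}

In this section $\A$ is a finite abelian algebra of finite type in a congruence
modular variety, and $\V$ is the variety generated by $\A$. We use two results
from~\cite{FM}. First, the identities of $\V$ are finitely
based~\cite[Theorem~14.9]{FM}. Second, $\V$ is affine in the following uniform
sense~\cite[Chapter~9]{FM}. There are a Mal'cev term $m$ and a finite ring $R$,
whose elements are represented by idempotent binary terms, such that for all
$\B\in\V$ and $b\in B$ the operations
\[ x+y:=m(x,b,y), \qquad rx:=r(x,b) \]
make $B$ an $R$-module $B_b$ with zero $b$. In this module every basic
operation has the form
\[ f(x_1,\dots,x_n)=r_1x_1+\dots+r_nx_n+f(b,\dots,b), \]
where the coefficients $r_i\in R$ depend only on the symbol $f$.

The next lemma rests on the familiar fact that the vanishing of a tensor is
expressed by a system of linear equations (see~\cite[Section~1.3]{Pr}).

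\begin{lem} \label{le:formula}
There is an existential positive formula $\Phi(x,y)$ such that for all
$\B\in\V$ and $b,c\in B$, we have $\B\models\Phi(b,c)$ if and only if every
homomorphism $\B\to\A$ identifies $b$ and $c$.
\end{lem}

\begin{proof}
Fix distinct $a,a'\in A$. It suffices to express that no homomorphism sends
$(b,c)$ to $(a,a')$, since we can then take the conjunction over all such
pairs.

Let $u=(u_1,\dots,u_l)$ list $c$ and the elements $f(b,\dots,b)$ for all basic
operations $f$. Let $v$ list $a'$ and the elements $f(a,\dots,a)$ in the same
order. The homomorphisms that send $(b,c)$ to $(a,a')$ are exactly the
$R$-linear maps $B_b\to A_a$ that send $u$ to $v$.

Let $N:=\Hom_\Z(A_a,\Q/\Z)$, a finite right $R$-module. Because $A_a$ is
finite, the $R$-linear maps $h\colon B_b\to A_a$ correspond bijectively to the
characters
\[ N\otimes_RB_b\to\Q/\Z, \quad \mu\otimes x\mapsto\mu(h(x)). \]
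We have $h(u)=v$ if and only if the character sends $\sum_i\mu_i\otimes u_i$ to
$\sum_i\mu_i(v_i)$ for all $(\mu_1,\dots,\mu_l)\in N^l$. Both sums are additive
in $(\mu_1,\dots,\mu_l)$, and characters extend from subgroups. Hence there is
no such $h$ if and only if
\begin{equation} \label{eq:tensor}
\textstyle\sum_i\mu_i\otimes u_i=0
\end{equation}
for one of the finitely many tuples in $N^l$ with $\sum_i\mu_i(v_i)\ne0$.

Fix a presentation $R^t\to R^s\to N\to0$. Then $N\otimes_RB_b$ is the cokernel
of the map $B_b^t\to B_b^s$ given by the same matrix. So for fixed
$\mu_1,\dots,\mu_l$, condition~\eqref{eq:tensor} says that a fixed finite
system of $R$-linear equations with parameters $u$ has a solution in $B_b$. The
module operations and the entries of $u$ are given by terms with parameters $b$
and $c$. Thus~\eqref{eq:tensor} is an existential positive condition on
$(b,c)$ that does not depend on $\B$.
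\end{proof}

\begin{thm} \label{th:abelian}
$\A$ is finitely q-based and standard.
\end{thm}

\begin{proof}
Write $\Phi(x,y)$ as $\exists w\,(\Psi_1\vee\dots\vee\Psi_r)$, where $w$ is a
tuple of variables and each $\Psi_i(x,y,w)$ is a conjunction of equations. By
Lemma~\ref{le:formula}, $\ISP{\A}$ is defined by a finite basis for $\V$
together with the quasi-identities $\Psi_i(x,y,w)\Rightarrow x=y$.

Now let $\B\in\ISP{\A}$ be a Boolean topological algebra. Let $b,c\in B$ be
identified by all continuous homomorphisms to $\A$. The additive group of $B_b$
is profinite. Each of its open subgroups $H$ contains the open submodule
$\{x : Rx\subseteq H\}$, and the cosets of a submodule form a congruence of
$\B$. So the congruences $\delta$ with open blocks form a downward directed
family with trivial intersection.

For each such $\delta$, every homomorphism $\B/\delta\to\A$ induces a
continuous one on $\B$. Hence $\B/\delta\models\Phi(b/\delta,c/\delta)$. The
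tuples $w$ over $B$ that witness this modulo $\delta$ form a non-empty closed
set, which shrinks with $\delta$. By compactness one tuple $w$ works for all
$\delta$. If every $\Psi_i(b,c,w)$ failed in $\B$, then all of them would fail
modulo a single $\delta$. So $\B\models\Phi(b,c)$, and $b=c$ because
$\B\in\ISP{\A}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $\A$ is abelian, apply Theorem~\ref{th:abelian}. Otherwise $\A$ has a
central obstruction by Lemma~\ref{le:source}. Then Theorem~\ref{th:general}
applies to every finite $\B$ that contains $\A$, including $\A$ itself.
\end{proof}

\section{Standard groups} \label{sec:groups}

A finite group whose Sylow subgroups are abelian is called an \emph{A-group}.
To prove that A-groups are standard, we show that the profinite groups in their
varieties have enough finite retracts.

For a finite group $G$, we write $O^p(G)$ and $O^{p'}(G)$ for the least normal
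subgroups of index a power of $p$ and of index prime to $p$, respectively. The
largest normal subgroup of order prime to $p$ is $O_{p'}(G)$. Besides the
Schur--Zassenhaus theorem we need three facts about a finite group $G$ with an
abelian Sylow $p$-subgroup $T$.
\begin{enumerate}
\item[(G1)] $T\cap G'$ is a direct factor of $T$ and meets the center of $G$
trivially \cite[Theorem~7.4.4]{Go}.
\item[(G2)] A normal $p$-subgroup of $G$ that is a direct factor of $T$ has a
complement in $G$ (Gasch\"utz, see~\cite[I.17.4]{Hu}).
\item[(G3)] If $O_{p'}(G)=1$, then $O^{p'}(G)$ is a direct product of an
abelian $p$-group and non-abelian simple groups~\cite[Theorem~2.1]{KS}. This
depends on the classification of finite simple groups.
\end{enumerate}

Call a normal subgroup $N$ of a group $G$ \emph{$p$-pure} if every element of
$p$-power order in $G/N$ has a preimage of the same order in $G$. Call $N$
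\emph{pure} if it is $p$-pure for every prime $p$. If $N$ is $p$-pure in $G$,
then it is $p$-pure in every intermediate subgroup, and $N/M$ is $p$-pure in
$G/M$ for every normal subgroup $M\le N$ of $G$.

\begin{lem} \label{le:pure}
Let $G$ be an A-group with Sylow $p$-subgroup $T$ and normal subgroups
$M\le N$.
\begin{enumerate}
\item $N$ is $p$-pure if and only if $T\cap N$ is a direct factor of $T$.
\item If $N$ is $p$-pure and $p$ does not divide $|N:M|$, then $M$ is $p$-pure.
\item If $O^p(M)=M$, then $M$ is $p$-pure.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Every $p$-element of $G/N$ is conjugate to one in $TN/N$. So a complement
of $T\cap N$ in $T$ provides the required preimages. Conversely, let $N$ be
$p$-pure and $x\in TN/N$. A preimage of $x$ of the same order is conjugate in
$TN$ to an element of $T$. That element is again a preimage of $x$, since
$TN/N$ is abelian. Lifting a basis of $TN/N$ in this way splits $T\to TN/N$.

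(2) follows from (1), as $T\cap M=T\cap N$.

(3) Let $H:=MT$. Then $H'\le M$. The abelian group $M/H'$ has no non-trivial
$p$-quotient, so its order is prime to $p$. Hence $T\cap M=T\cap H'$, which is
a direct factor of $T$ by (G1).
\end{proof}

The following is a case of a complement theorem of Shemetkov (see~\cite{Sa}).
We include a short derivation from the facts above.

\begin{lem} \label{le:split}
Every pure normal subgroup $N$ of an A-group $G$ has a complement.
\end{lem}

\begin{proof}
We use induction on $|N|$ and assume $N\ne1$. It suffices to find a pure normal
subgroup $M<N$ of $G$ such that $N/M$ has a complement $H/M$ in $G/M$. Indeed,
$M$ then has a complement in $H$ by induction, and this is a complement of $N$
in $G$.

\emph{Case 1, $N$ is not perfect:} Choose $p$ with $M:=O^p(N)<N$. Then $M$ is
pure by Lemma~\ref{le:pure}(2) and~(3). The $p$-group $N/M$ is $p$-pure in
$G/M$, so it has a complement by Lemma~\ref{le:pure}(1) and (G2).

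\emph{Case 2, $N$ is perfect:} Choose $M$ such that $S:=N/M$ is a chief factor
of $G$. Then $S$ is a direct power of a non-abelian simple group. If $p$ does
not divide $|S|$, then $M$ is $p$-pure by Lemma~\ref{le:pure}(2). Let $p$
divide $|S|$. The Sylow $p$-subgroups of $N/O^p(M)$ contain $M/O^p(M)$, and
their images generate $S$. So they generate $N/O^p(M)$. As they are abelian,
$M/O^p(M)$ is central in this perfect group. By (G1) it is trivial, and $M$ is
$p$-pure by Lemma~\ref{le:pure}(3).

It remains to find a complement of $S$ in $G/M$. Let $G_1$ be the quotient of
$G/M$ by the centralizer of $S$. Then $S$ embeds into $G_1$ as a minimal normal
subgroup with trivial centralizer. Let $p$ divide $|S|$. Then $O_{p'}(G_1)=1$
and $S\le O^{p'}(G_1)$. In the decomposition of $O^{p'}(G_1)$ from (G3), the
perfect normal subgroup $S$ is a product of some of the simple factors. The
other factors centralize $S$, so $O^{p'}(G_1)=S$. Thus $|S|$ and $|G_1:S|$ are
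coprime, and $S$ has a complement in $G_1$ by the Schur--Zassenhaus theorem.
Its preimage is a complement of $S$ in $G/M$.
\end{proof}

\begin{lem} \label{le:open}
Let $B$ be a profinite group of finite exponent whose finite continuous
quotients are A-groups. Then every open normal subgroup $N$ of $B$ contains a
pure open normal subgroup of $B$.
\end{lem}

\begin{proof}
Fix a prime $p$. We first find a $p$-pure open normal subgroup $N_1$ of $B$ of
$p$-power index in $N$.

Let $M$ be the kernel of the largest pro-$p$ quotient of $N$. It is closed and
normal in $B$. For every open normal subgroup $W\le N$ of $B$ we have
$MW/W=O^p(N/W)$, and this is $p$-pure in $B/W$ by Lemma~\ref{le:pure}(3). So if
$xM\in B/M$ has order $p^k$, then the closed sets
\[ \{y\in xMW : y^{p^k}\in W\} \]
are non-empty. They shrink with $W$, so they have a common element $y$. Then
$y\in xM$ and $y^{p^k}=1$. Hence $M$ is $p$-pure in $B$. It is therefore enough
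to work in $B/M$, and we assume $M=1$.

Now $N$ is an abelian pro-$p$ group. Its centralizer $C$ is open and normal in
$B$. Since the Sylow subgroups of all finite continuous quotients are abelian,
$C$ contains every $p$-element of $B$. So the finite group $H:=B/C$ has order
prime to $p$. Let $\pi\colon C\to P$ be the largest pro-$p$ quotient of $C$.
Then $P$ is abelian, say of exponent dividing $p^s$.

The map $\pi$ is injective on $N$. To see this, consider the images $\bar C$
and $\bar N$ in a finite continuous quotient of $B$. The group
$O^p(\bar C)/\bar C'$ has order prime to $p$. So $\bar N\cap O^p(\bar C)$ is a
central $p$-subgroup of $\bar C$ inside $\bar C'$, and it is trivial by (G1).

Conjugation makes $P$ a profinite module over $(\Z/p^s\Z)[H]$. Because $p$ does
not divide $|H|$, this ring is a finite product of matrix rings over Galois
rings. By K\"othe's theorem~\cite{Ko}, each of its modules is a direct sum of
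cyclic, hence finite, modules. We apply this to the Pontryagin dual of $P$. It
follows that $P$ is a topological direct product of finite $H$-invariant
subgroups. Since $\pi(N)$ is open, it contains the product $P_1$ of all but
finitely many of them. Then $N_1:=N\cap\pi^{-1}(P_1)$ is open and normal in
$B$.

Consider an element of order $p^k$ in $B/N_1$. It has a preimage $x$ of
$p$-power order, and $x\in C$. Let $y\in N_1$ be such that $\pi(y)$ is the
component of $\pi(x)$ in the direct factor $P_1$. Then $x^{p^k}$ and $y^{p^k}$
lie in $N_1$ and have the same image under $\pi$. So they are equal. As $x$ and
$y$ commute, $xy^{-1}$ is a preimage of order $p^k$. Hence $N_1$ is $p$-pure.

Return to the original group $B$. We claim that if $N$ is $q$-pure for a prime
$q\ne p$, then so is $N_1$. Let $x\in B/N_1$ have order $q^k$. Its image in
$B/N$ has the same order, and so has a preimage $y\in B$ of order $q^k$. Both
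$\langle x\rangle$ and $\langle yN_1\rangle$ are Sylow $q$-subgroups of
$\langle x\rangle(N/N_1)$. After conjugating $y$ by an element of $N$ we have
$yN_1\in\langle x\rangle$. Then $yN_1=x$, because the two have the same image
in $B/N$. This proves the claim.

The lemma follows by treating the primes that divide the exponent of $B$ one
after the other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:groups}]
A finite group with a non-abelian Sylow subgroup is not standard by
Theorem~\ref{th:main}, applied to that subgroup.

Conversely, let $G$ be an A-group, and let $B\in\ISP{G}$ be a Boolean
topological group. Then $B$ is profinite and has finite exponent. Its finite
quotients lie in the variety of $G$. So they are sections of finite powers of
$G$, and hence A-groups.

Let $1\ne b\in B$. By Lemma~\ref{le:open} there is a pure open normal subgroup
$N$ with $b\notin N$. For each open normal subgroup $W\le N$ of $B$, the
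homomorphism $B/W\to B/N$ splits by Lemma~\ref{le:split}. The splittings form
an inverse system of non-empty finite sets. An element of its limit is an
embedding $B/N\to B$. Hence $B/N\in\ISP{G}$, and some homomorphism $B/N\to G$
is non-trivial on $bN$. Its composite with $B\to B/N$ is continuous and
separates $b$ from $1$.
\end{proof}

\section{Problems}

Being finitely q-based and being standard coincide for nilpotent Mal'cev
algebras of finite type and for groups. We proved this by comparing two
classifications, and we do not know a direct argument.

\begin{pro}
Is a finite Mal'cev algebra of finite type standard if and only if it is
finitely q-based?
\end{pro}

Rings are a natural first case. Theorem~\ref{th:main} shows that Belkin's
condition is necessary for standardness.

\begin{pro}
Is a finite associative ring standard whenever all its nilpotent subrings have
zero multiplication?
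\end{pro}

\end{document}
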